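\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\SP}[1]{\langle #1\rangle}
\newcommand{\Cour}[1]{[\![#1]\!]}
\newcommand{\Equot}{E_{quot}}
\newcommand{\Ered}{E_{red}}
\newcommand{\uN}{\underline{N}}
\newcommand{\uE}{\underline{E}}
\newcommand{\urho}{\underline{\rho}}
\newcommand{\Gfl}{\Gamma^{flat}_{E,K^\perp}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathfrak{a}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\J}{\mathbb{J}}

\title{A short proof of coisotropic Courant reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the coisotropic reduction theorem for Courant algebroids of Bursztyn--Cattaneo--Mehta--Zambon. The reduced bracket and the reduced anchor are both read off from one identity, obtained by restricting the metric axioms to the constraint submanifold. Two of the four hypotheses of the theorem turn out to be superfluous unless the reduced bundle is zero. The reductions of generalized complex and Dirac structures, and hamiltonian reduction, follow as corollaries.
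\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Dirac structures and generalized complex structures live on Courant algebroids \cite{lwx}, so their reduction begins with the reduction of the ambient Courant algebroid. For exact Courant algebroids this was done in \cite{bcg} with a group action and in \cite{Za} without one. For arbitrary Courant algebroids, the case in which the base is restricted to a submanifold, but not quotiented, was treated in \cite{LBM}.

Bursztyn, Cattaneo, Mehta and Zambon \cite{BCMZ} unified these constructions, for isotropic constraints, in their coisotropic reduction theorem. Their proof encodes a Courant algebroid as a cubic function on a graded symplectic manifold \cite{royt,severa}. It then classifies graded coisotropic submanifolds, builds their quotients by means of a graded Frobenius theorem and a study of Atiyah algebroids, and determines when the cubic function normalizes the vanishing ideal \cite[Thms.~4.5, 5.5, 6.5 and App.~A]{BCMZ}.

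The purpose of this note is to prove the same theorem from the axioms in about a page. Our model is a fact about Courant algebroids over a point: if $\mathfrak b$ is any subalgebra of a quadratic Lie algebra, then the radical of the pairing on $\mathfrak b$ is an ideal, and the quotient is again a quadratic Lie algebra.

\medskip
{\small
\begin{center}
\begin{tabular}{|c|c|}
\hline
quadratic Lie algebra & Courant algebroid $E\to M$\\
\hline
subalgebra $\mathfrak b$ & subalgebra $B\subseteq\Gamma(E)$, with $\rho(B)$ tangent to $N\subseteq M$\\
\hline
radical $\mathfrak b\cap\mathfrak b^\perp$ & radical of the pairing $\SP{\cdot,\cdot}|_N$ on $B$\\
\hline
$\mathfrak b/(\mathfrak b\cap\mathfrak b^\perp)$ & sections of the reduced Courant algebroid\\
\hline
\end{tabular}
\end{center}}

\subsection*{Statements of results and outline of the paper}

Let $E\to M$ be a Courant algebroid. Following \cite{BCMZ}, \emph{geometric coisotropic data} $(N,K,F,\nabla)$ consist of a submanifold $N\subseteq M$, an isotropic subbundle $K\subseteq E|_N$, an involutive subbundle $F\subseteq TN$, and a flat metric $F$-connection $\nabla$ on $\Equot=K^\perp/K$. We write $\Gfl$ for the sheaf of sections $a$ of $E$ such that $a|_N$ takes values in $K^\perp$ and its class $[a|_N]$ in $\Equot$ is flat. The reducibility conditions of \cite{BCMZ} are
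\begin{enumerate}
\item[(R1)] $\rho(K^\perp)\subseteq TN$,
\item[(R2)] $\rho(K)\subseteq F$,
\item[(R3)] $[\rho(\Gfl),\Gamma_{TM,F}]\subseteq\Gamma_{TM,F}$,
\item[(R4)] $\Cour{\Gfl,\Gfl}\subseteq\Gfl$.
\end{enumerate}
If $F$ is simple and $\nabla$ has trivial holonomy, then $\Equot$ is the pullback of a pseudo-euclidean vector bundle $\Ered$ over the leaf space $\uN$, see \S\,\ref{subsec:bundle}. We prove the following result, which contains \cite[Thm.~6.11]{BCMZ}; the explicit formulas are in Theorem~\ref{thm:main}.

\begin{thm*}[Coisotropic Courant reduction]
Assume that $F$ is simple and that $\nabla$ has trivial holonomy. Under conditions {\rm (R1)--(R4)}, the anchor and bracket of $E$ descend to a Courant algebroid structure on $\Ered\to\uN$. If $K\neq K^\perp$, conditions {\rm (R1)} and {\rm (R4)} suffice.
\end{thm*}

The proof rests on Lemma~\ref{lem:descent} in \S\,\ref{sec:descent}, which says that Courant structures descend along surjective maps of sections that preserve the pairing. The lemma involves no subbundle, foliation or connection. In \S\,\ref{sec:red} we deduce the theorem from it. The remaining sections are applications: in \S\,\ref{sec:GCDirac} we recover the reduction of generalized complex and Dirac structures, and in \S\,\ref{sec:ham} the hamiltonian reduction theorem of \cite{BCMZ}. We do not use or reprove the results of \cite{BCMZ} about graded manifolds.

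\subsection*{Relation to earlier work}
The closest argument to ours is that of Li-Bland and Meinrenken \cite[Prop.~2.1]{LBM} for $F=0$. The step of Lemma~\ref{lem:descent} showing that the bracket is well defined is their computation; a version of it also closes the proof of \cite[Thm.~6.5]{BCMZ}. Realizing $\Gamma(\Ered)$ as a quotient of an algebra of basic sections goes back to \cite[Thm.~3.3]{bcg} and \cite[Thm.~3.7]{Za}. Related constructions are found in \cite{Va}, in \cite[Thm.~4.1]{KSSV}, and, in terms of $\mathcal{LA}$-Dirac structures in $TE$, in \cite[\S\,6.1.1]{LB}. A homological model for the hamiltonian case is given in \cite{BC}.

That the theorem can be verified directly from (R1)--(R4) is remarked, without details, in \cite[\S\,6.3]{BCMZ}, and \cite{BC} contains a similar remark about the hamiltonian case. In such a verification, (R2) and (R3) serve to project the anchor. What we add is that the identity which makes the bracket descend also produces the anchor. This removes those two conditions, along with any reference to $K$, $F$ or $\nabla$, from the argument. The property used is that functions on $\uN$ are locally pairings of sections; this is the ``fullness'' familiar from the algebraic theory of Courant algebroids, see \cite{KW}.

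\subsection*{Notation and conventions}
Submanifolds are embedded and vector bundles have constant rank. A vector bundle is \emph{pseudo-euclidean} if it carries a fiberwise nondegenerate symmetric pairing $\SP{\cdot,\cdot}$. For a subbundle $K\to N$ of $E\to M$, the sheaf of sections of $E$ with values in $K$ along $N$ is denoted by $\Gamma_{E,K}$. Numbered references to \cite{BCMZ} follow its revised version.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Descent of Courant structures}\label{sec:descent}

\subsection{Courant algebroids}
A \emph{Courant algebroid} is a pseudo-euclidean vector bundle $E\to M$ with a bundle map $\rho\colon E\to TM$ and an $\mathbb R$-bilinear bracket on $\Gamma(E)$ such that, for all sections $a,b,c$,
\begin{gather}
\Cour{a,\Cour{b,c}}=\Cour{\Cour{a,b},c}+\Cour{b,\Cour{a,c}},\label{eq:jacobi}\\
\pounds_{\rho(a)}\SP{b,c}=\SP{\Cour{a,b},c}+\SP{b,\Cour{a,c}}=\SP{a,\Cour{b,c}+\Cour{c,b}}.\label{eq:metric}
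\end{gather}
These are axioms (C1), (C3) and the polarized form of (C5) in \cite[\S\,6.1]{BCMZ}. The other two axioms listed there are consequences, see \cite{Uc,LBM}. Indeed, replacing $b$ by $fb$ in the first equality of \eqref{eq:metric} gives $\Cour{a,fb}=f\Cour{a,b}+(\pounds_{\rho(a)}f)b$, and then replacing $c$ by $fc$ in \eqref{eq:jacobi} gives $\rho(\Cour{a,b})=[\rho(a),\rho(b)]$.

\subsection{The descent lemma}
Let $E\to M$ be a Courant algebroid, $N\subseteq M$ a submanifold, $p\colon N\to\uN$ a smooth surjection, and $\uE\to\uN$ a pseudo-euclidean vector bundle of positive rank.

\begin{lemma}\label{lem:descent}
Let $B\subseteq\Gamma(E)$ be a linear subspace, closed under the bracket, such that the vector fields in $\rho(B)$ are tangent to $N$. Let $\pi\colon B\to\Gamma(\uE)$ be an $\mathbb R$-linear surjection with
\begin{equation}\label{eq:isom}
\SP{a,b}|_N=p^*\SP{\pi a,\pi b},\qquad a,b\in B.
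\end{equation}
Then $\uE$ has a unique Courant algebroid structure such that
\begin{equation}\label{eq:descent}
\Cour{\pi a,\pi b}=\pi\Cour{a,b},\qquad
\urho\big((\pi a)_{p(x)}\big)=dp\big(\rho(a_x)\big)
\end{equation}
for all $a,b\in B$ and $x\in N$.
\end{lemma}

\begin{proof}
Since $\pi$ and $p$ are onto, at most one bracket and one anchor satisfy \eqref{eq:descent}. For $a,b,c\in B$, the restriction of \eqref{eq:metric} to $N$ reads
\begin{equation}\label{eq:key}
\begin{aligned}
\pounds_{\rho(a)|_N}\,p^*\SP{\pi b,\pi c}
&=p^*\big(\SP{\pi\Cour{a,b},\pi c}+\SP{\pi b,\pi\Cour{a,c}}\big)\\
&=p^*\SP{\pi a,\pi\Cour{b,c}+\pi\Cour{c,b}}.
\end{aligned}
\end{equation}

\emph{The bracket.} If $\pi b=0$, all three expressions in \eqref{eq:key} vanish. As $\pi c$ is arbitrary, the second gives $\pi\Cour{a,b}=0$ for all $a$. As $\pi a$ is arbitrary, the third then gives $\pi\Cour{b,c}=0$ for all $c$. So $\ker\pi$ is a two-sided ideal, and \eqref{eq:descent} defines a bracket on $\Gamma(\uE)$.

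\emph{The anchor.} Near any point of $\uN$ there are two sections of $\uE$ with pairing $1$. Hence, on a small neighborhood, coordinate functions can be written as $y^i=\SP{\pi b_i,\pi c}$ with $b_i,c\in B$. Put $w_i=\pi\Cour{b_i,c}+\pi\Cour{c,b_i}$. The equality of the outer terms of \eqref{eq:key}, for $b=b_i$, says that the bundle map
$$
\urho=\sum_i\SP{\,\cdot\,,w_i}\,\frac{\partial}{\partial y^i}
$$
satisfies \eqref{eq:descent} over this neighborhood. By uniqueness, these local maps glue.

\emph{The axioms.} Applying $\pi$ to \eqref{eq:jacobi} gives \eqref{eq:jacobi} for $\uE$. By \eqref{eq:descent}, identity \eqref{eq:key} is the pullback of \eqref{eq:metric} for $\uE$, and $p^*$ is injective.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coisotropic reduction of Courant algebroids}\label{sec:red}

Let $E\to M$ be a Courant algebroid with geometric coisotropic data $(N,K,F,\nabla)$. We first recall the definition of the vector bundle $\Ered$, which is the standard quotient of \cite[\S\,2.1]{mac}.

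\subsection{The reduced vector bundle}\label{subsec:bundle}
The distribution $F$ is \emph{simple} if $F=\ker dp$ for a surjective submersion $p\colon N\to\uN$ with connected fibers. The connection $\nabla$ has \emph{trivial holonomy} if it integrates to a representation of the groupoid $N\times_{\uN}N$. This means that parallel transport along paths in the fibers of $p$ is given by isomorphisms $\tau_{y,x}\colon\Equot|_x\to\Equot|_y$ that depend only on the endpoints, and do so smoothly. They are isometries, since $\nabla$ is metric.

In this case $\Ered$ is the quotient of $\Equot$ by the relation $v\sim\tau_{y,x}v$. A local section $s\colon V\to N$ of $p$ identifies $\Ered|_V$ with $s^*\Equot$, and two such identifications differ by the smooth isometry $\tau_{s'(\cdot),s(\cdot)}$. Thus $\Ered\to\uN$ is a pseudo-euclidean vector bundle with $p^*\Ered=\Equot$. A section of $\Equot$ is flat exactly when it is $\tau$-invariant, that is, when it is the pullback $p^\sharp\underline a$ of a section $\underline a$ of $\Ered$. We call a section $a$ of $\Gfl$ a \emph{lift} of $\underline a$ if $[a|_N]=p^\sharp\underline a$.

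\subsection{The reduction theorem}

\begin{thm}\label{thm:main}
Suppose that $F$ is simple, that $\nabla$ has trivial holonomy, and that {\rm (R1)} and {\rm (R4)} hold. If $K=K^\perp$, suppose also {\rm (R2)}. Then $\Ered\to\uN$ has a unique Courant algebroid structure such that
\begin{equation}\label{eq:main}
\rho_{red}(\underline a)=p_*\big(\rho(a)|_N\big),\qquad
p^\sharp\Cour{\underline a,\underline b}_{red}=\big[\Cour{a,b}|_N\big]
\end{equation}
whenever $a,b$ are lifts of sections $\underline a,\underline b$ of $\Ered$.
\end{thm}

\begin{proof}
If $K=K^\perp$, then $\Ered=0$ and \eqref{eq:main} is just (R2). Assume $K\neq K^\perp$. Replacing $M$ by a neighborhood of $N$, we may take $N$ to be closed. Define
\begin{equation}\label{eq:pi}
B=\Gfl(M),\qquad \pi\colon B\to\Gamma(\Ered),\qquad p^\sharp(\pi a)=[a|_N].
\end{equation}
The map $\pi$ is onto, because a section of $K^\perp/K$ can be lifted to $K^\perp$ and then extended to $M$. It satisfies \eqref{eq:isom} by the definition of the pairing on $\Ered$. By (R4), $B$ is closed under the bracket, and by (R1), $\rho(B)$ is tangent to $N$. So Lemma~\ref{lem:descent} applies, and \eqref{eq:descent} becomes \eqref{eq:main}.
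\end{proof}

\begin{remark}\label{rem:local}
Near a point of $N$, a lift of a local section of $\Ered$ differs from an element of $B$ by a section of $\Gamma_{E,K}$. Cutting off this difference, we see that the lift agrees near that point with an element of $B$. Hence \eqref{eq:main} holds for local sections too, and the values of $B$ along $N$ span $K^\perp$. \hfill$\diamond$
\end{remark}

\begin{remark}
The isotropy of $K$ plays no role in the argument. Let $K\subseteq E|_N$ be any subbundle for which $\Equot:=K^\perp/(K\cap K^\perp)$ has constant positive rank, and define $\nabla$, $\Gfl$ and $\Ered$ in terms of this bundle. Then Theorem~\ref{thm:main} holds with the same proof. Compare \cite[Rem.~1.2]{BCMZ} and, for extended actions, \cite[Thm.~3.3]{bcg}. \hfill$\diamond$
\end{remark}

\subsection{The reducibility conditions}
It is noted in \cite[Rem.~6.8]{BCMZ} that (R3) can be dropped when $\rho(K)=F$. In fact it can always be dropped, with no assumption on the leaf space or the holonomy.

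\begin{cor}
Let $(N,K,F,\nabla)$ be any geometric coisotropic data. If $K\neq K^\perp$, then {\rm (R1)} and {\rm (R4)} imply {\rm (R2)} and {\rm (R3)}. If $K=K^\perp$, then {\rm (R2)} implies {\rm (R3)}.
\end{cor}

\begin{proof}
The first claim is local. Over a foliation chart with contractible plaques, $F$ is simple and the flat connection $\nabla$ has trivial holonomy, so Theorem~\ref{thm:main} applies. Taking $\underline a=0$ in the first formula of \eqref{eq:main} gives (R2). The same formula shows that $\rho(a)|_N$ is $p$-projectable for every section $a$ of $\Gfl$, which gives (R3). If $K=K^\perp$, then $\Gfl=\Gamma_{E,K}$, and (R3) follows from (R2) and the involutivity of $F$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction of generalized complex and Dirac structures}\label{sec:GCDirac}

We keep the hypotheses of Theorem~\ref{thm:main} and the notation \eqref{eq:pi}. Since $\pi$ is onto and preserves brackets, integrability conditions pass from $E$ to $\Ered$. The next two results are \cite[Thms.~7.3 and 7.11]{BCMZ}; for the exact case see \cite{bcg,Za}.

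\subsection{Generalized complex structures}
A \emph{generalized complex structure} is a skew-symmetric bundle map $\J\colon E\to E$ with $\J^2=-\mathrm{Id}$ and
$$
\Cour{\J a,\J b}-\J\Cour{\J a,b}-\J\Cour{a,\J b}-\Cour{a,b}=0 .
$$

\begin{cor}\label{cor:GC}
If $\J$ preserves $\Gfl$, then $\J_{red}(\pi a)=\pi(\J a)$ defines a generalized complex structure on $\Ered$.
\end{cor}

\begin{proof}
By \eqref{eq:isom}, $\SP{\pi\J a,\pi b}=-\SP{\pi a,\pi\J b}$ for $a,b\in B$. So $\J_{red}$ is well defined and skew-symmetric, and therefore $C^\infty(\uN)$-linear. Its two defining identities are obtained by applying $\pi$ to those of $\J$.
\end{proof}

\subsection{Dirac structures}
A \emph{Dirac structure supported on} a submanifold $S$ is a subbundle $L=L^\perp$ of $E|_S$ such that $\rho(L)\subseteq TS$ and $\Gamma_{E,L}$ is closed under the bracket.

\begin{cor}\label{cor:dirac}
Let $L$ be a Dirac structure supported on $S\supseteq N$. Suppose that $L|_N\cap K$ has constant rank and that the image $L_{quot}$ of $L|_N\cap K^\perp$ in $\Equot$ is $\nabla$-invariant. Then $L_{quot}$ descends to a Dirac structure $L_{red}\subseteq\Ered$.
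\end{cor}

\begin{proof}
The bundle $L|_N\cap K^\perp=(L|_N+K)^\perp$ has constant rank, so $L_{quot}$ is a subbundle. It is lagrangian, because $(L|_N\cap K^\perp)+K$ coincides with its orthogonal $(L|_N+K)\cap K^\perp$. Being invariant under parallel transport, it is the pullback of a lagrangian subbundle $L_{red}$.

Shrinking $M$, we may assume that $S$ is closed as well. Any section of $L_{red}$ can then be lifted to $L|_N\cap K^\perp$, extended to a section of $L$, and extended to $M$. So $\pi$ maps the subalgebra $B\cap\Gamma_{E,L}(M)$ onto $\Gamma(L_{red})$, which is therefore closed under the bracket.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hamiltonian reduction}\label{sec:ham}

A hamiltonian action on $E$, in the sense of \cite[\S\,8.4]{BCMZ}, includes the following data, which are all that we need:
\begin{itemize}
\item a Lie algebra $\g$, two $\g$-modules $\A$ and $\h$, linear maps $\h\stackrel{\delta}{\to}\A\stackrel{\delta}{\to}\g$, and a bilinear map $\varpi\colon\A\times\A\to\h$;
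\item an action $(u,a)\mapsto u\cdot a$ of $\g$ on $E$ by derivations that preserve the pairing and the bracket;
\item equivariant maps $\mu\colon M\to\h^*$ and $\varrho\colon\A\to\Gamma(E)$, the latter linear, such that
\begin{equation}\label{eq:ham}
\begin{gathered}
\varrho(\delta h)=\rho^*d(\mu^*h),\qquad
(\delta\alpha)\cdot a=\Cour{\varrho(\alpha),a},\\
\SP{\varrho(\alpha),\varrho(\alpha')}=\mu^*\varpi(\alpha,\alpha')
\end{gathered}
\end{equation}
for $h\in\h$, $\alpha,\alpha'\in\A$ and $a\in\Gamma(E)$.
\end{itemize}
We make the regularity assumptions of \cite{BCMZ}: zero is a regular value of $\mu$; the map $\varrho$ is injective at each point of $N=\mu^{-1}(0)$; and the $\g$-action on $E|_N$ integrates to an action of a connected Lie group $G$ that is free and proper on $N$.

The sections $\varrho(\alpha)|_N$ then span a $G$-invariant isotropic subbundle $K$. Take $F$ tangent to the $G$-orbits, and let $\nabla$ be the $F$-connection on $\Equot$ whose parallel transport is the $G$-action. Then $F$ is simple, $\nabla$ has trivial holonomy, and $\Ered=(K^\perp/K)/G$. A section $a$ of $\Gamma_{E,K^\perp}$ belongs to $\Gfl$ exactly when $u\cdot a\in\Gamma_{E,K}$ for all $u\in\g$.

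\begin{cor}[{\cite[Thm.~8.10]{BCMZ}}]
The formulas \eqref{eq:main} make $\Ered\to\mu^{-1}(0)/G$ a Courant algebroid. A $G$-invariant Dirac structure $L$ descends to $\Ered$ if $L|_N\cap K$ has constant rank, and a $G$-invariant generalized complex structure $\J$ descends if $\J(K)\subseteq K$.
\end{cor}

\begin{proof}
For $e\in K^\perp$ we have $d(\mu^*h)(\rho(e))=\SP{e,\varrho(\delta h)}=0$ by \eqref{eq:ham}, so (R1) holds.

To check (R4), let $a,b$ be sections of $\Gfl$ and $k$ a section of $\Gamma_{E,K}$. By (R1), the functions $\pounds_{\rho(a)}\SP{b,k}$ and $\pounds_{\rho(b)}\SP{a,k}$ vanish on $N$. Hence \eqref{eq:metric} gives
$$
\SP{\Cour{a,b},k}=-\SP{b,\Cour{a,k}}=\SP{b,\Cour{k,a}}\qquad\text{on }N.
$$
For $k=\varrho(\alpha)$ the last term is $\SP{b,(\delta\alpha)\cdot a}|_N=0$. The first term is tensorial in $k$, so all three vanish for every $k$. Thus $\Cour{a,b}\in\Gamma_{E,K^\perp}$. Since the values of the sections $b$ span $K^\perp$, we also get $\Cour{a,k},\Cour{k,a}\in\Gamma_{E,K}$ for all such $a$ and $k$. It follows that
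$$
u\cdot\Cour{a,b}=\Cour{u\cdot a,b}+\Cour{a,u\cdot b}\in\Gamma_{E,K},
$$
which proves (R4). Next, the second identity in \eqref{eq:ham} shows that $\rho(\varrho(\alpha))$ is the vector field by which $\delta\alpha$ acts on $M$, so (R2) holds as well, and Theorem~\ref{thm:main} applies whether or not $K=K^\perp$.

Finally, the invariance of $L$ makes $L_{quot}$ invariant under $\nabla$. The skew-symmetric map $\J$ preserves $K^\perp$ along with $K$, so by invariance it preserves $\Gfl$. The last two assertions now follow from Corollaries~\ref{cor:dirac} and~\ref{cor:GC}.
\end{proof}

\end{document}
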